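# A short proof of the classification of polynomially generated Hardy–Bergman submodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dan, Guo and Ni classified, up to unitary equivalence, the polynomially generated submodules of a finite or infinite tensor product of Hardy and weighted Bergman spaces. We give a short, self-contained proof of their theorem. The main step is a Fourier support argument showing that the unitary equivalence is multiplication by a rational function. The classification then follows by factoring its numerator and denominator. Guo's classification for $H^2(\mathbb D^n)$, on which the earlier proof depends, is obtained as a special case.

## 1. Introduction

### The theorem

Let $S\subseteq\mathbb N$ be nonempty, finite or infinite, and let $\beta_j\ge -1$ for $j\in S$. Put
$$H=\{j\in S:\beta_j=-1\},\qquad B=S\setminus H .$$
These sets index the *Hardy variables* and the *Bergman variables*. For $j\in H$, let $\mu_j$ be normalized arc length on the unit circle $\mathbb T$. For $j\in B$, let $d\mu_j=(\beta_j+1)(1-|z|^2)^{\beta_j}\,dm$, where $m$ is normalized area measure on the unit disc $\mathbb D$. Let $\mu$ be the product of the $\mu_j$ on the compact metrizable space $X=\mathbb T^H\times\overline{\mathbb D}^{B}$.

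For $T\subseteq S$, let $\mathcal P_T=\mathbb C[z_j:j\in T]$, and let $A_T$ be its closure in $L^2(\prod_{j\in T}\mu_j)$. Both equal $\mathbb C$ if $T$ is empty. Write $\mathcal P=\mathcal P_S$ and $A=A_S$. Multi-indices are always finitely supported. The monomials form an orthogonal basis of $A$, with
$$\|z^\alpha\|^2=\prod_j\frac{\alpha_j!\,\Gamma(\beta_j+2)}{\Gamma(\alpha_j+\beta_j+2)} .$$
Thus $A$ is the Hilbert module $A^2_{\boldsymbol\beta,S}$ of [DGN], denoted there by $A^2_{\boldsymbol\beta}$ when $S=\mathbb N$.

A *submodule* is a closed subspace of $A$ invariant under multiplication by $\mathcal P$. Two submodules are *unitarily equivalent* if there is a unitary module map between them, that is, a unitary commuting with these multiplications.

The ring $\mathcal P$ has unique factorization, since the divisors of a nonzero polynomial involve only its variables. So every nonzero ideal has a *Beurling form* $p\mathcal K$, where $p$ is its greatest common divisor and $\mathcal K$ is an ideal with greatest common divisor $1$.

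Call a polynomial *stable* if it does not vanish when all its variables lie in $\mathbb D$. Write $r\asymp s$ if there are stable $u,v\in\mathbb C[z_1,z_2,\dots]$ with $|ru|=|sv|$ on $\mathbb T^{\mathbb N}$.

**Theorem 1** (Dan–Guo–Ni [DGN, Theorems 3.1 and 3.2]). *Let $M,N$ be nonzero submodules of $A$ generated by polynomials, with Beurling forms $M\cap\mathcal P=p\mathcal K$ and $N\cap\mathcal P=q\mathcal L$. The following are equivalent.*

1. *$M$ and $N$ are unitarily equivalent.*
2. *$\mathcal K=\mathcal L$, and $p=r\varphi$, $q=s\varphi$ for some $\varphi\in\mathcal P$ and $r,s\in\mathcal P_H$ with $r\asymp s$.*
3. *There are an ideal $\mathcal G$ of $\mathcal P$ and $\tilde p,\tilde q\in\mathcal P_H$, with $|\tilde p|=|\tilde q|$ on $\mathbb T^H$, such that $M$ and $N$ are the closures of $\tilde p\mathcal G$ and $\tilde q\mathcal G$.*

### Previous work

Agrawal, Clark and Douglas [ACD] showed that unitary module maps between submodules of $H^2(\mathbb D^n)$ are multiplications by unimodular functions. They also showed that equivalent submodules of finite codimension coincide. Guo [G] proved Theorem 1 for $H^2(\mathbb D^n)$. For Bergman spaces in finitely many variables, equivalent submodules coincide, by work of Richter [Ri], Putinar [P], and Chen and Guo [CG].

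The only proof of the full theorem that I know is in [DGN], whose authors also present it as a simplification of [G]. It uses:

- a description of principal submodules (Theorem 2.1 there), based on a factorization theorem from [G] and a weak convergence lemma;
- a moment lemma and two lemmas on coefficients in the Bergman variables (Lemmas 2.3, 3.9, 3.10);
- a reduction to finitely many variables and a comparison of greatest common divisors (Lemmas 3.7, 3.8);
- an extension theorem for unitary module maps (Proposition 3.6), which needs [ACD, Lemma 1], [G, Lemma 3.5], the Hilbert basis theorem, and removability of singularities of codimension two;
- Guo's classification of principal Hardy submodules [G, Corollary 3.6], which is quoted to obtain $r\asymp s$.

### What is new

The contribution of this note is a simpler proof of Theorem 1. It rests on the following statement, which I have not seen in the literature.

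**Theorem 2.** *Let $M,N$ be submodules of $A$, each containing a nonzero polynomial, and let $U:M\to N$ be a unitary module map. Then there are nonzero coprime $a,b\in\mathcal P_H$, with $|a|=|b|$ on $\mathbb T^H$, such that*
$$UF=\frac ab\,F\qquad(F\in M).$$

Once $U$ is known to be rational, it need not be extended or restricted to other submodules. Theorem 1 follows from two classical facts about polynomials, which are proved in Section 4. None of the results in the list above is assumed. The proof uses only textbook measure theory, algebra and complex analysis, and it treats finite and infinite $S$ together.

## 2. Three routine facts

**(F1)** *A nonzero polynomial is nonzero $\mu$-almost everywhere.*

This follows from Fubini's theorem by induction on the number of variables, since the $\mu_j$ have no atoms.

**(F2)** *If $F\in A$ and $T\subseteq S$, then $F(\cdot,y)\in A_T$ for almost every value $y$ of the variables outside $T$.*

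Choose polynomials $f_k$ with $\sum_k\|F-f_k\|^2<\infty$. By Fubini's theorem, $f_k(\cdot,y)\to F(\cdot,y)$ in $L^2$ for almost every $y$.

**(F3)** *If $\lambda\in\mathbb D^S$ is finitely supported, then $f\mapsto f(\lambda)$ is bounded on $\mathcal P$ in the norm of $A$.*

This follows from the Cauchy–Schwarz inequality, since
$$\sum_\alpha\frac{|\lambda^\alpha|^2}{\|z^\alpha\|^2}=\prod_j(1-|\lambda_j|^2)^{-\beta_j-2}<\infty .$$

## 3. Proof of Theorem 2

Steps 1 and 2 adapt standard arguments for Hardy and Bergman modules; compare [ACD], [CG] and [DGN, §4]. Step 3 is the main point. Its model is the classical fact that $H^2\cap z^n\overline{H^2}$ consists of polynomials.

Fix nonzero polynomials $f\in M$ and $g\in N$.

**Step 1: $U$ is multiplication by a unimodular function.** For $F\in M$ and $h,k\in\mathcal P$,
$$\int h\bar k\;UF\,\overline{Uf}\,d\mu=\langle U(hF),U(kf)\rangle=\int h\bar k\;F\bar f\,d\mu .$$
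By the Stone–Weierstrass theorem, the functions $h\bar k$ span a dense subspace of $C(X)$. Hence $UF\,\overline{Uf}=F\bar f$ almost everywhere.

By (F1) we may define $\eta=Uf/f$. Taking $F=f$ gives $|\eta|=1$ almost everywhere. The same identity then gives $UF=\eta F$ for every $F\in M$.

**Step 2: $\eta$ depends only on the Hardy variables.** Let $j\in B$, so that $A_{\{j\}}$ is a weighted Bergman space of holomorphic functions on $\mathbb D$. By (F1) and (F2), for almost every value of the other variables, $Uf$ and $f$ are nonzero holomorphic functions of $z_j$ with the same modulus. Their quotient is constant by the open mapping theorem. Thus $E_j\eta=\eta$, where $E_j$ denotes integration in $z_j$ against $\mu_j$.

The contractions $\prod_{j\in B,\,j\le n}E_j$ converge strongly on $L^2(\mu)$ to integration in all the Bergman variables, because they do so on the dense set of functions of finitely many variables. They all fix $\eta$. Hence $\eta$ is a function on $\mathbb T^H$.

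**Step 3: $\eta$ is rational.** Both $\eta f=Uf$ and $\bar\eta g=U^{-1}g$ belong to $A$. By (F1) and (F2), fixing the Bergman variables at a suitable point gives nonzero $f_0,g_0\in\mathcal P_H$ with
$$\eta f_0\in A_H,\qquad \bar\eta g_0\in A_H .$$
Choose a multi-index $\delta\geq0$, supported in $H$, so large that $f^*=z^\delta\overline{f_0}$ and $g^*=z^\delta\overline{g_0}$ agree on $\mathbb T^H$ with elements of $\mathcal P_H$. Put $b=f_0g^*$ and $a=\eta b$. Then
$$a=(\eta f_0)\,g^*\in A_H,\qquad z^{2\delta}\,\bar a=(\bar\eta g_0)\,f^*\in A_H .$$

The Fourier coefficients on $\mathbb T^H$ of a function in $A_H$ vanish outside $\{\alpha\ge0\}$. So the two inclusions show that those of $a$ vanish outside
$$\{\alpha:0\le\alpha_j\le2\delta_j\text{ for all }j\in H\}.$$
This set is finite, because $\delta$ is finitely supported. Therefore $a\in\mathcal P_H$ and $\eta=a/b$.

Finally, cancel the common factors of $a$ and $b$. The equality $|a|=|b|$ holds almost everywhere on $\mathbb T^H$, hence everywhere by continuity. ∎

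## 4. Two classical lemmas

The first lemma is the dilation argument of Neuwirth, Ginsberg and Newman [NGN]; see also [N, §1.4].

**Lemma 3.** *Let $M$ be a submodule, let $u\in\mathcal P$ be stable, and let $F\in A$. If $uF\in M$, then $F\in M$.*

*Proof.* For $0<t<1$ put $u_t(z)=u(tz)$. This polynomial has no zeros in the open polydisc of radius $1/t$, so the Taylor series of $1/u_t$ converges uniformly on $X$. Hence $(u/u_t)F\in M$.

Let $d=\deg u$ and fix $z\in X$. The polynomial $\xi\mapsto u(\xi z)$ has no zeros in $\mathbb D$, so it equals $u(0)\prod_{k=1}^d(1-c_k\xi)$ with all $|c_k|\le1$. Since
$$|1-c_k|\le|1-tc_k|+(1-t)\le2|1-tc_k|,$$
we have $|u/u_t|\le2^d$ on $X$. By (F1), $u/u_t\to1$ almost everywhere as $t\to1$. Dominated convergence gives $(u/u_t)F\to F$ in $A$. ∎

The second lemma is a form of the standard fact that a holomorphic rational function in lowest terms has a zero-free denominator; compare [Ru, Theorem 1.3.2] and [DGN, Lemma 4.1].

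**Lemma 4.** *Let $r\in\mathcal P$ be nonzero and have no nonconstant stable factor. If $f\in\mathcal P$ and $f=rF$ for some $F\in A$, then $r$ divides $f$ in $\mathcal P$.*

*Proof.* By (F1) we may cancel common factors and assume that $f$ and $r$ are coprime. We must show that $r$ is constant. Suppose it is not, and regard $f$ and $r$ as functions of the $n$ variables that occur in them. As $r$ is not stable, it has a zero $\lambda\in\mathbb D^n$.

Choose polynomials $f_k\to F$ in $A$. Then $rf_k\to f$, so by (F3), $f$ vanishes at every zero of $r$ in $\mathbb D^n$.

Choose affine coordinates $(x,y)\in\mathbb C^{n-1}\times\mathbb C$, centred at $\lambda$, such that $r(0,\cdot)\not\equiv0$. By Gauss's lemma, $f$ and $r$ are coprime in $\mathbb C(x)[y]$. Clearing denominators in Bézout's identity gives
$$h_1f+h_2r=R(x)$$
with polynomials $h_1,h_2$ and $R\ne0$.

By Hurwitz's theorem, for every $x$ near $0$ there is a $y$ near $0$ with $r(x,y)=0$. This point lies in the original polydisc, so $f$ vanishes there too, and $R(x)=0$. Thus $R$ vanishes near $0$, a contradiction. ∎

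## 5. Proof of Theorem 1

Put $\mathcal I=M\cap\mathcal P=p\mathcal K$ and $\mathcal J=N\cap\mathcal P=q\mathcal L$.

**(1)⇒(2).** Let $U:M\to N$ be a unitary module map, and take $a,b$ from Theorem 2. Collecting the stable irreducible factors, write
$$b=ru,\qquad a=sv$$
in $\mathcal P_H$, where $u,v$ are stable and $r,s$ have no nonconstant stable factors. Since $|a|=|b|$ on $\mathbb T^H$, we have $r\asymp s$.

Let $f\in\mathcal I$. Then $af=r\,(u\,Uf)$, so $r$ divides $af$ by Lemma 4. As $r$ and $a$ are coprime, $f=rh$ for some $h\in\mathcal P$. Cancelling $r$ gives
$$v\,(sh)=u\,Uf\in N .$$
By Lemma 3, $sh\in\mathcal J$, and therefore $sf=r(sh)\in r\mathcal J$.

This proves $s\mathcal I\subseteq r\mathcal J$. The same argument for $U^{-1}$, which is multiplication by $b/a$, proves the reverse inclusion. Hence
$$sp\,\mathcal K=rq\,\mathcal L .$$
Comparing greatest common divisors gives $sp=c\,rq$ for a constant $c\neq0$, and then $\mathcal K=\mathcal L$. Replacing $s,v$ by $s/c,\ cv$, we may assume $c=1$. Since $r$ and $s$ are coprime, $p=r\varphi$ and $q=s\varphi$ for some $\varphi\in\mathcal P$.

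**(2)⇒(3).** Choose stable $u,v$ with $|ru|=|sv|$ on the torus. We first arrange that $u,v\in\mathcal P_H$, by the Hurwitz argument also noted in [DGN].

Write $u=u(z,w)$ and $v=v(z,w)$, where $z$ denotes the Hardy variables occurring in $uv$ and $w\in\mathbb C^\ell$ denotes the others. The polynomial $(uv)(0,\cdot)$ is nonzero, so $(uv)(0,\tau)\neq0$ for some $\tau\in\mathbb T^\ell$. The polynomials $(uv)(\cdot,t\tau)$ are stable for $0<t<1$. By Hurwitz's theorem, so is their nonzero limit $(uv)(\cdot,\tau)$. Since $r$ and $s$ do not involve $w$, we may replace $u,v$ by $u(\cdot,\tau),v(\cdot,\tau)$.

Now put $\tilde p=ru$, $\tilde q=sv$ and $\mathcal G=\varphi\mathcal K$. Then $|\tilde p|=|\tilde q|$ on $\mathbb T^H$, and
$$\tilde p\mathcal G=u\mathcal I,\qquad \tilde q\mathcal G=v\mathcal J .$$
The closure of $u\mathcal I$ is a submodule contained in $M$, and it contains $\mathcal I$ by Lemma 3. Since $M$ is generated by polynomials, this closure is $M$. Likewise the closure of $v\mathcal J$ is $N$.

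**(3)⇒(1).** We have $\tilde p\neq0$ because $M\ne\{0\}$. Since $\tilde p,\tilde q\in\mathcal P_H$, the function $\tilde q/\tilde p$ is unimodular almost everywhere on $X$. Multiplication by it is a unitary operator on $L^2(\mu)$ that commutes with multiplication by polynomials. It maps $\tilde p\mathcal G$ onto $\tilde q\mathcal G$, and hence $M$ onto $N$. ∎

**Remark.** The proof of (1)⇒(2) uses only that $M$ and $N$ each contain a nonzero polynomial, so that implication holds even when they are not generated by polynomials. In Theorem 2 it is not enough for one of the two submodules to contain a nonzero polynomial: multiplication by a non-rational inner function $\theta$ maps $H^2(\mathbb D)$ unitarily onto $\theta H^2(\mathbb D)$.
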